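\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

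\title{Minimax regularization with constant one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularization functions are usually designed one model at a time, with the aim of reaching the minimax rate up to a multiplicative constant. We prove that, in linear regression with Gaussian design, regularized least squares can match any estimator to first order.

Take an arbitrary parameter set, in any dimension, and an arbitrary estimator whose accuracy is much larger than $\sigma/\sqrt N$ and at most of the order of the noise level $\sigma$. Then there is a regularization function, depending neither on the design nor on the outputs, for which regularized least squares is as accurate as this estimator up to a negligible error. This holds at every parameter, with high probability, at the cost of an arbitrarily small fraction of the sample. In particular, in this range every set has a regularization function attaining its minimax accuracy with constant $1+o(1)$.
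\end{abstract}

\textbf{Keywords:} Regularization, exact minimax constants, complete class, majorizing measures.

\section{Introduction}

Let $X$ be a standard Gaussian vector in $\R^d$, let $\xi\sim\mathcal N(0,\sigma^2)$ be independent of $X$, with $\sigma>0$, and set
\[
Y=\inr{X,t^*}+\xi .
\]
The vector $t^*$ belongs to a known set $T\subset\R^d$ and has to be estimated from $N$ independent copies $(X_i,Y_i)$ of $(X,Y)$. We write $\bP_{t^*}$ for the law of the sample, $\bX$ for the matrix with rows $X_i$ and $\bY$ for the vector of outputs. The Euclidean norm is $|\cdot|$ and $B(a,\rho)$ is a closed Euclidean ball. The excess prediction risk of a vector $t$ is $|t-t^*|^2$.

The most common way of using prior knowledge on $t^*$ is the regularized empirical risk minimizer (RERM)
\begin{equation}\label{eq:rerm}
\hat t_\Psi\in\argmin_{t\in\R^d}\Big(\frac1N|\bY-\bX t|^2+\Psi(t)\Big).
\end{equation}
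In this paper, a \emph{regularization function} is a lower semicontinuous map $\Psi:\R^d\to(-\infty,+\infty]$ fixed before any data are seen. Ridge regression, the LASSO, best subset selection and constrained least squares are examples. A RERM is a very special statistic, since the data enter its assessment of a candidate $t$ through one number only, the empirical risk of $t$. We ask how much accuracy is lost through this restriction.

\subsection{Regularization and optimality}

Deswarte and Lecu\'e \cite{DL} proposed to derive $\Psi$ from the requirement that the RERM be minimax. They carried out this program for the balls of the $\ell_1^d$-norm, up to absolute constants, using the complexity parameters of \cite{LM}. Their RERM imitates least squares over the smallest ball containing $t^*$, and they point out that this may fail when least squares is not minimax. Such failures do occur, in the sequence model already for $\ell_p$-balls with $1<p<2$ \cite{Cha,AJPU}. We are interested in the same requirement for all sets, and with the exact constant. The benchmark is therefore the following.

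\begin{Definition}
The \textbf{minimax accuracy} $\cR_n(T,\delta)$ is the infimum of the numbers $\zeta$ for which some statistic $\tilde t$ of $n$ observations satisfies $\bP_{t^*}[|\tilde t-t^*|^2\le\zeta]\ge1-\delta$ for all $t^*\in T$.
\end{Definition}

Optimality of a RERM with the exact constant is known in particular models. Ridge regression is asymptotically minimax over spheres \cite{Dic}, and SLOPE over $s$-sparse vectors when $s/d\to0$ and $s\log(d)/N\to0$ \cite{SC}. When $N$ is proportional to $d$ and $t^*$ has i.i.d.\ coordinates, the Bayes risk is known \cite{BMDK,RP}, and a convex RERM reaches it for log-concave priors \cite{AG,CM}. For other priors, Celentano and Montanari \cite{CM} proved that all permutation invariant convex regularization functions can miss it by a large margin (see also \cite{TYR}).

Two results on non-convex regularization are close to ours. In a Gaussian linear inverse problem, every posterior mean minimizes a penalized least squares criterion \cite{Gri,GM}, but the penalty depends on the matrix $\bX$. Secondly, for i.i.d.\ priors in the proportional regime, Celentano, Fan, Lin and Mei \cite{CFLM} showed that the Thouless--Anderson--Palmer (TAP) free energy, whose penalty does not involve $\bX$, has a local minimizer near the posterior mean. Our result is about global minimizers, holds at every parameter of an arbitrary set, and assumes no relation between $N$ and $d$.

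\subsection{General approach}

Given a prior $\pi$, the posterior distribution is the probability measure $\nu$ that minimizes
\begin{equation}\label{eq:gibbs}
\frac1{2\sigma^2}\int|\bY-\bX t|^2\,d\nu(t)+\KL(\nu,\pi),
\end{equation}
where $\KL$ is the Kullback--Leibler divergence. If $\nu$ has mean $a$, the integral equals $|\bY-\bX a|^2+\int|\bX(t-a)|^2d\nu$. To obtain a RERM, we must remove the dependence of the last term on $\bX$.

Call $\nu$ \emph{pure} if its covariance has a small operator norm. The minimum of \eqref{eq:gibbs} over pure measures centered near $a$ varies so slowly with $\bX$ that it can be replaced by its expectation, simultaneously for exponentially many centers $a$. This idea comes from the generalized TAP free energy of Subag \cite{Sub} and Chen, Panchenko and Subag \cite{CPS} for spin glasses. Three difficulties arise in our setting.

First, $d$ is arbitrary, and a net of centers at a single scale is too large for a union bound. Talagrand's majorizing measure theorem provides a cover by balls of several radii which is small enough.

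Second, the replacement is only correct to leading order. The RERM may therefore select a pure measure of exponentially small posterior mass whose center is a poor estimator. We prevent this with a bonus which grows rapidly with the total variance of the measure, in the spirit of energy increment arguments. The selected center is then close to the projection of $t^*$ on a low-dimensional affine space that contains the competing estimator.

Third, these arguments hold on average over $\pi$, whereas we want a statement for every $t^*$. The class of RERMs is not convex, so the minimax theorem would only give a random $\Psi$. We use a fixed point theorem instead.

\subsection{Main results}

\begin{Theorem}\label{theo:main}
For every $\eps\in(0,1/4]$ and $K\ge1$ there are $k_0,c_0>0$ such that the following holds for all $N$, $d$, $\sigma$ and every non-empty $T\subset\R^d$. Let
\[
\sigma\sqrt{k_0/N}\le r\le K\sigma,
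\]
and let $\tilde t$ be any statistic of the first $\lfloor(1-\eps)N\rfloor$ observations such that $\bP_{t^*}[|\tilde t-t^*|\le r]\ge1/2$ for all $t^*\in T$.

Then there is a regularization function $\Psi$ such that, for every $t^*\in T$, with $\bP_{t^*}$-probability at least $1-\exp(-c_0Nr^2/\sigma^2)$: if $|\tilde t-t^*|\le r$, the minimum in \eqref{eq:rerm} is attained and every minimizer satisfies
\begin{equation}\label{eq:main}
|\hat t_\Psi-t^*|\le|\tilde t-t^*|+\eps r .
\end{equation}
Moreover, $\Psi(t)=+\infty$ whenever $\dist(t,\conv T)>\eps r$.
\end{Theorem}

The two errors in \eqref{eq:main} are compared on the same sample. Thus RERMs form, to first order, an essentially complete class. Since $T$ is arbitrary, a linear change of variables extends the theorem to Gaussian designs with any known covariance, for the prediction loss.

Choosing for $\tilde t$ a minimax estimator gives minimax regularization with constant one.

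\begin{Corollary}\label{cor:minimax}
For every $\eps\in(0,1/4]$ and $K\ge1$ there is $k_1$ such that the following holds. Let $\delta\le1/4$ and $n=\lfloor(1-\eps)N\rfloor$, and assume that $\cR:=\cR_n(T,\delta)$ lies in $[k_1\sigma^2/N,\,K\sigma^2]$. There is a regularization function such that for all $t^*\in T$, with probability at least $1-\delta-\eps$,
\[
|\hat t_\Psi-t^*|^2\le(1+\eps)\cR .
\]
If $T=\rho B_{\|\cdot\|}$ is a ball of an arbitrary norm $\|\cdot\|$, the right-hand side can be replaced by $\cR_n(\|t^*\|B_{\|\cdot\|},\delta)+\eps\cR$.
\end{Corollary}

When the signal-to-noise ratio is bounded, no assumption on $\tilde t$ is needed.

\begin{Corollary}\label{cor:bayes}
For every $\eps\in(0,1/4]$ and $K\ge1$ there is $N_0$ such that the following holds when $N\ge N_0$ and $T$ has diameter at most $K\sigma$. For every statistic $\tilde t$ of the first $\lfloor(1-\eps)N\rfloor$ observations there is a regularization function such that
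\[
\E_{t^*}|\hat t_\Psi-t^*|^2\le\E_{t^*}|\tilde t-t^*|^2+\eps\sigma^2\qquad\text{for all }t^*\in T.
\]
\end{Corollary}

One may take for $\tilde t$ the posterior mean under any prior on $T$, for instance with i.i.d.\ coordinates bounded by a multiple of $d^{-1/2}$. Hence, wherever the limiting Bayes risk is continuous in $N/d$, the gap found in \cite{CM} disappears once all regularization functions are allowed.

\begin{Remark}[Scope]
The function $\Psi$ depends on $T,N,\sigma,\eps,r$ and on the rule $\tilde t$. It is in general neither convex nor a function of a norm, and we make no claim about computation. The constant $k_0$ given by the proof is extremely large. The regime $r/\sigma\to\infty$ is not covered. Finally, the adaptation to the radius in Corollary~\ref{cor:minimax} is sharp over radii whose minimax accuracies are comparable, whereas the bound of \cite{DL} for $\ell_1^d$, with its larger constant, holds for all radii above a threshold.
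\end{Remark}

Theorem~\ref{theo:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:tech} contains three geometric lemmas and the proofs of the corollaries.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

By scaling we take $\sigma=1$, and we normalize the criterion as $\frac12|\bY-\bX t|^2+\Psi(t)$. Until Section~\ref{sec:conclusion}, \emph{the set $T$ is finite}. We put
\[
k=Nr^2,\qquad\omega(x)=N\log(1+x^2),\qquad\cS=\{|\tilde t-t^*|\le r\}.
\]
The letters $C,c$ denote positive constants that depend only on $\eps$ and $K$ and may change at each occurrence; numbered constants are fixed. Two small constants $\beta$ and $\eta$ will be chosen in Section~\ref{sec:det} as functions of $\eps$ and $K$, and $C,c$ never depend on them. An event is \emph{likely} if its probability is at least $1-e^{-c_0k}$ for $k\ge k_0$, where $c_0$ and $k_0$ depend only on $\eps,K,\beta,\eta$. A property is \emph{likely on $\cS$} if it is likely that it holds or that $\cS$ fails. We always take $k$ large.

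We will use that $N\ge k/K^2$, that $ck\le\omega(r)\le k$, that $\omega(x+y)\le2\omega(x)+2\omega(y)$, and that $\omega(2x)\ge\omega(x)+ck$ for $x\ge r$.

Let $\ell(t)$ be the log-likelihood ratio of $t$ against $t^*$ on a block of $m\le N$ observations. Gaussian integration gives
\begin{equation}\label{eq:laplace}
\E_{t^*}e^{s\ell(t)}=\big(1+s(1-s)|t-t^*|^2\big)^{-m/2}
\end{equation}
whenever the bracket is positive. If $|t-t^*|\le Ar$ with $A\ge1$, the choice $s=1/(4A^2K^2)$ yields
\begin{equation}\label{eq:moments}
\E_{t^*}e^{(1+s)\ell(t)}=\E_{t^*}e^{-s\ell(t)}\le e^{mr^2}.
\end{equation}
By H\"older's inequality, for every event $\mathcal E$ and all $t,t'\in\R^d$ with $|t-t'|\le2r$,
\begin{equation}\label{eq:change}
\bP_t[\mathcal E]\le e^k\,\bP_{t'}[\mathcal E]^c .
\end{equation}

For a prior $\pi$ on $T$, let $\bP_\pi$ be the joint law of $t^*\sim\pi$ and the sample, let $\hat\pi$ be the posterior, and let $D(\nu)=\KL(\nu,\hat\pi)$. Every data-dependent set $U\subset T$ satisfies
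\begin{equation}\label{eq:bayes}
\E_\pi\hat\pi(U)=\bP_\pi[t^*\in U]\le\max_{t\in T}\bP_t[t\in U].
\end{equation}
We also recall the entropy inequality and its consequence for indicator functions:
\begin{equation}\label{eq:dv}
\int f\,d\nu\le\KL(\nu,\mu)+\log\int e^fd\mu,\qquad\nu(U)\le\frac{\KL(\nu,\mu)+\log2}{\log(1/\mu(U))}.
\end{equation}
The mean of $\nu$ is $m(\nu)$ and the trace of its covariance matrix is $\var(\nu)$. We say that $\nu$ is \emph{$\theta$-pure} if its covariance matrix has operator norm at most $\theta^2$.

Finally, we use twice the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM} (KKM). \emph{Let $(F_t)_{t\in S}$ be closed subsets of the simplex of probability measures on a finite set $S$. If each $\mu$ belongs to $F_t$ for some $t$ with $\mu(t)>0$, then the sets $F_t$ have a common point.}

\subsection{Probabilistic control of the posterior}

Let $\Lambda\subset T$ be a maximal set with mutual distances larger than $2r$. For $t\in T$, fix $t^\circ\in\Lambda$ with $|t-t^\circ|\le2r$. When $t^*$ is uniform on $\Lambda\cap B(x,\rho)$, it is recovered from $\tilde t$ with probability at least $1/2$, and its mutual information with the sample is at most $\omega(\rho)/2$. By Fano's inequality,
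\begin{equation}\label{eq:fano}
\log\#\big(\Lambda\cap B(x,\rho)\big)\le C\omega(\rho)\qquad\text{for all }x\in\R^d,\ \rho\ge r.
\end{equation}

\subsubsection{Control of the tails}

\begin{Proposition}\label{prop:tails}
There is a constant $C_1\ge1$ such that, with $R=C_1r$ and $\tilde B=B(\tilde t,R)$, the following is likely on $\cS$ under $\bP_\pi$, for every prior $\pi$:
\begin{equation}\label{eq:tails}
\int e^{c\,\omega(|t-t^*|)}d\hat\pi\le e^{Ck},\qquad\int e^{|\bY-\bX t|^2/4}d\hat\pi\le e^{CN},\qquad\hat\pi(T\setminus\tilde B)\le e^{-ck}.
\end{equation}
\end{Proposition}

\begin{proof}
The second integral has expectation $2^{N/2}$, so Markov's inequality gives the second bound. The third follows from the first, because $\omega(Ar)/k\ge K^{-2}\log(1+A^2K^2)$ tends to infinity with $A$.

For the first bound, let $A\ge4$ be a large constant and consider the shells
\[
S_\rho=\{t\in T:\rho<|t-\tilde t|\le2\rho\},\qquad\rho=2^jAr,\quad j\ge0 .
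\]
We construct data-dependent sets $U_\rho$ with two properties:
\begin{enumerate}
\item[(a)] $\bP_t[t\in U_\rho]\le e^{-c\omega(\rho)}$ for all $t\in T$;
\item[(b)] for every $t^*\in T$, it is likely on $\cS$ that $S_\rho\subset U_\rho$ for all $\rho$.
\end{enumerate}
By (a), \eqref{eq:bayes} and Markov's inequality, it is likely that $\hat\pi(U_\rho)\le e^{-c\omega(\rho)/2}$ for all $\rho$. With (b), summing over the shells gives the result.

The first block of observations is the one used by $\tilde t$. Let $Q(t)$ be the residual sum of squares of $t$ on the next $n'=\lfloor\eps N/2\rfloor$ observations. Define $\rho_1$ by $\sqrt{1+\rho_1^2}=2e(1+K^2)$.

\emph{Shells with $\rho\ge\rho_1$.} Set $U_\rho=S_\rho$ if $Q(\tilde t)\le2n'(1+K^2)$, and $U_\rho=\emptyset$ otherwise. Under $\bP_t$ and given the first block, $Q(\tilde t)$ is distributed as $(1+|t-\tilde t|^2)\chi^2_{n'}$. This gives (b) for all these shells at once. Since $\bP[\chi^2_{n'}\le xn']\le(ex)^{n'/2}$, it also gives $\bP_t[t\in U_\rho]\le(1+\rho^2)^{-n'/4}$, which is (a).

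\emph{Shells with $\rho<\rho_1$.} Here $\omega(\rho)$ is of order $N\rho^2$, and we use a blowing-up argument as in list decoding. For a prior $\mu$ on $\Lambda$, let $\hat\mu$ be its posterior given the first block. Under $\bP_\mu$, the point $\hat u\in\Lambda$ closest to $\tilde t$ equals $t^*$ with probability at least $1/2$, while $\bP_\mu[\hat u=t^*,\ \hat\mu(\hat u)<1/4]\le1/4$. Hence some $u$ with $\mu(u)>0$ satisfies
\begin{equation}\label{eq:mu}
\bP_u[\hat\mu(u)\ge1/4]\ge1/4 .
\end{equation}
By Fatou's lemma, \eqref{eq:mu} is a closed condition on $\mu$. By the KKM lemma we can fix $\mu$ such that it holds for all $u\in\Lambda$.

Let $\gamma\in(0,1)$ be a constant. Say that $u\in\Lambda$ is \emph{listed} if $\hat\mu(B(u,6\rho))\le e^{\gamma N\rho^2}\hat\mu(u)$. At most $e^{\gamma N\rho^2}$ points of $B(\tilde t,3\rho)$ are listed. Under $\bP_u$, writing $(\bX_1,\xi_1)$ for the design matrix and the noise vector of the first block,
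\[
\frac{\hat\mu(B(u,6\rho))}{\hat\mu(u)}=\sum_{h:\ u+h\in\Lambda,\ |h|\le6\rho}\frac{\mu(u+h)}{\mu(u)}\exp\Big(\inr{\xi_1,\bX_1h}-\frac12|\bX_1h|^2\Big).
\]
By \eqref{eq:fano} the sum has at most $e^{CN}$ terms. So, by \eqref{eq:mu} and a union bound, there is a set of pairs $(\bX_1,\xi_1)$ of Gaussian measure at least $1/8$ on which the ratio is at most $4$, $|\xi_1|\le2\sqrt N$, and $|\bX_1h|\le C\rho\sqrt N$ for all $h$ in the sum. Moving from a point of this set by a Euclidean distance $\Delta\le\sqrt N$ changes each exponent by at most $C\Delta\rho\sqrt N$. Gaussian concentration with $\Delta=c\gamma\rho\sqrt N$ gives
\begin{equation}\label{eq:listed}
\bP_u[u\text{ is not listed}]\le8e^{-c\gamma^2N\rho^2}.
\end{equation}

Let $U_\rho$ be the set of $t\in S_\rho$ such that $t^\circ$ is not listed or $Q(t^\circ)\ge Q(\tilde t)$. For $t\in S_\rho$ we have $\rho/2\le|t^\circ-\tilde t|\le3\rho$. By \eqref{eq:laplace} with $s=1/2$, any two fixed points with $|x-y|\ge\rho/2$ satisfy
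\begin{equation}\label{eq:test}
\bP_x[Q(y)\le Q(x)]\le(1+\rho^2/16)^{-n'/2}\le e^{-cN\rho^2}.
\end{equation}
For (b), condition on a first block for which $\cS$ holds. Apply \eqref{eq:test} with $x=\tilde t$, and then \eqref{eq:change}. Each listed $t^\circ$ with $t\in S_\rho$ satisfies $Q(t^\circ)<Q(\tilde t)$ with $\bP_{t^*}$-probability at most $e^{k-c_1N\rho^2}$, where $c_1<1$ does not depend on $\gamma$ or $A$. We take $\gamma=c_1/2$. A union bound over the listed points and the shells proves (b) if $A$ is large. For (a), \eqref{eq:listed} and \eqref{eq:test} with $x=t^\circ$ show that $\bP_{t^\circ}[t\in U_\rho]\le9e^{-cN\rho^2}$. Then \eqref{eq:change} gives (a) if $A$ is large.
\end{proof}

For $u\in\Lambda$ set $B_u=B(u,4R)$. If $\pi$ has full support, let $\pi_u=\pi(\,\cdot\mid B_u)$. We write $u^*=(t^*)^\circ$. On $\cS$ we have $\tilde B\subset B_{u^*}$.

\begin{Lemma}\label{lem:local}
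There is a constant $C_2$ such that, for every prior $\pi$ with full support and every $t^*\in T$, the following is likely under $\bP_{t^*}$: each probability measure $\nu$ on $B_{u^*}$ with $D(\nu)\le k$ satisfies $\KL(\nu,\pi_{u^*})\le C_2k$.
\end{Lemma}

\begin{proof}
Let $\ell$ refer to the whole sample and put $Z=\int e^\ell d\pi_{u^*}$. By \eqref{eq:moments} with $A=6C_1$ and the inequalities of Jensen and Markov, it is likely that $\int e^{(1+s)\ell}d\pi_{u^*}\le e^{2k}$ and $Z^{-s}\le e^{2k}$. In that case \eqref{eq:dv} gives
\[
D(\nu)\ge\KL(\nu,\pi_{u^*})-\int\ell\,d\nu+\log Z\ge\frac s{1+s}\KL(\nu,\pi_{u^*})-2k-\frac{2k}s.\qedhere
\]
\end{proof}

\subsubsection{Control of the shape}

We now introduce the scales of the construction. Let $\alpha=\eps^2/49$ and $I=\lceil C_1^2/\alpha\rceil$, and let $\beta\le\eps/2$ and $\eta\le1$. Define variance levels and bonuses by
\[
v_i=i\alpha r^2\quad(i\ge0),\qquad b_i=\beta^{2(I-i)+2},\quad\beta_i=b_i/\beta\quad(0\le i\le I).
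\]
Thus $b_i=\beta\beta_i$ and $\beta_i=\beta b_{i+1}$. Let $J$ be the smallest integer larger than $4C_0C_1\sqrt{2C_2}/\eta$, where $C_0$ is the absolute constant of Lemma~\ref{lem:cover}.

The purity levels are defined by downward induction, starting from $\theta_{I+1}=r$. Given $\theta_{i+1}$, let $L_i$ be the integer given by Lemma~\ref{lem:dichotomy} for $\theta=\theta_{i+1}$, and put
\[
\bar\theta_i=r\min\Big(\eta,\sqrt{\frac{\alpha}{2L_i+2}}\Big),\qquad\theta_i=2^{-J}\bar\theta_i .
\]
The numbers $L_i$ and $\theta_i/r$ depend only on $\eps,K,\eta$. Below, $P_H$ is the orthogonal projection on an affine space $H$.

\begin{Proposition}\label{prop:shape}
For every prior $\pi$, the following is likely on $\cS$ under $\bP_\pi$. For each $0\le i\le I$, at least one of two statements holds.
\begin{enumerate}
\item[$(A_i)$] There is a $\theta_{i+1}$-pure measure $\nu$ on $\tilde B$ with $\var(\nu)\ge v_{i+1}$ and $D(\nu)\le C\beta_ik$.
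\item[$(B_i)$] There is an affine space $H\ni\tilde t$ of dimension at most $L_i$ such that
\[
\hat\pi\big(\{t\in\tilde B:\ \dist(t,H)^2\le v_{i+2},\ |P_Ht-P_Ht^*|\le2\alpha r\}\big)\ge1-e^{-c\beta_ik}.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
Fix $i$ and set aside the last $N_i=\lceil\beta_iN\rceil$ observations, which $\tilde t$ does not use. Let $\mu$ be the posterior given the other observations, on which we condition. Apply Lemma~\ref{lem:dichotomy} to $\mu$ and the ball $\tilde B$, with $v=v_{i+1}$, $\theta=\theta_{i+1}$ and $x=\beta_ik$.

Suppose that it produces a pure measure $\nu$. If $\ell$ refers to the last $N_i$ observations, then
\[
D(\nu)=\KL(\nu,\mu)-\int\ell\,d\nu+\log\int e^\ell d\mu .
\]
The first term is at most $\beta_ik+L_i$. Given $t^*$, the last integral has expectation $1$. On $\cS$, Jensen's inequality and \eqref{eq:moments} with $A=2C_1$ bound the expectation of $\exp(-s\int\ell\,d\nu)$ by $e^{N_ir^2}$. By Markov's inequality, $(A_i)$ holds on $\cS$ outside an event of probability $2e^{-\beta_ik}$.

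Suppose that it produces an affine space $H$. The set $U=\{t\in\tilde B:\dist(t,H)^2>v_{i+2}\}$ satisfies $\E\hat\pi(U)=\mu(U)\le e^{-\beta_ik}$. Let
\[
\hat p=P_H\Big(\tilde t+\frac1{N_i}\sum_{j>N-N_i}\big(Y_j-\inr{X_j,\tilde t}\big)X_j\Big).
\]
Take $t\in\tilde B$ and a unit vector $e$ parallel to $H$. Under $\bP_t$, the variable $\inr{\hat p-P_Ht,e}$ is an average of $N_i$ independent centered variables with subexponential norm at most $C$. Bernstein's inequality and a $1/2$-net of the unit sphere give
\[
\bP_t\big[|\hat p-P_Ht|>\alpha r\big]\le2\cdot5^{L_i}e^{-c\beta_ik}.
\]
Apply \eqref{eq:bayes} to $U'=\{t\in\tilde B:|\hat p-P_Ht|>\alpha r\}$. Outside an event of probability $e^{-c\beta_ik}$, we get $t^*\notin U'$ and $\hat\pi(U\cup U')\le e^{-c\beta_ik}$. Since $t^*\in\tilde B$ on $\cS$, this and the last bound of \eqref{eq:tails} give $(B_i)$.
\end{proof}

\subsubsection{Choice of the prior}

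\begin{Proposition}\label{prop:prior}
There is a prior $\pi$ with full support such that, for every $t^*\in T$, the bounds \eqref{eq:tails} and the conclusion of Proposition~\ref{prop:shape} are likely on $\cS$ under $\bP_{t^*}$.
\end{Proposition}

\begin{proof}
For a probability measure $\mu$ on $T$, let $\pi^\mu$ be the average of $\mu$ and the uniform measure. Let $f(\mu,t)$ be the probability, when $t^*=t$, that $\cS$ holds and one of these properties fails for the prior $\pi^\mu$. Propositions~\ref{prop:tails} and~\ref{prop:shape} give
\[
\sum_t\mu(t)f(\mu,t)\le2\sum_t\pi^\mu(t)f(\mu,t)\le2e^{-c_0k}.
\]
Hence the closures of the sets $\{\mu:f(\mu,t)\le2e^{-c_0k}\}$, $t\in T$, satisfy the assumption of the KKM lemma. Let $\mu^*$ be a common point and put $\pi=\pi^{\mu^*}$.

Given $t^*$, there are measures $\mu$ arbitrarily close to $\mu^*$ with $f(\mu,t^*)\le2e^{-c_0k}$. As $\pi$ has full support, we can choose one with $2^{-1/2}\le\pi^\mu/\pi\le2^{1/2}$. The posteriors of $\pi$ and $\pi^\mu$ are then within a factor $2$ of each other, for every sample. So the properties pass from $\pi^\mu$ to $\pi$, with the same $R$ and slightly different constants $C,c$.
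\end{proof}

This prior is fixed from now on.

\subsection{Construction of the regularization function}

\subsubsection{Centers and local penalties}

For $u\in\Lambda$, let $\cM_u=\{m(\nu):\KL(\nu,\pi_u)\le C_2k\}\subset B_u$. Let $G$ be a standard Gaussian vector. By \eqref{eq:dv} and Jensen's inequality, for every $\lambda>0$,
\[
\lambda\,\E\sup_{m\in\cM_u}\inr{G,m-u}\le C_2k+\lambda^2(4R)^2/2 .
\]
So the Gaussian mean width of $\cM_u$ is at most $4R\sqrt{2C_2k}$. For each $0\le i\le I$, apply Lemma~\ref{lem:cover} with $\zeta=\eta r\sqrt k$ and $\bar\theta=\bar\theta_i$. It covers $\cM_u$ by balls $B(a,\theta)$ with $a\in\cM_u$. The radius $\theta$ takes $J$ values in $[\theta_i,\bar\theta_i]$, and at most $\exp(\eta^2r^2k/\theta^2)$ balls have radius $\theta$.

To each such ball we attach the index $\kappa=(u,i,a,\theta)$ and the compact set $\cK_\kappa$ of probability measures $\nu$ such that
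\[
\KL(\nu,\pi_u)\le C_2k,\qquad\sup_{|e|=1}\int\inr{t-a,e}^2d\nu\le2\theta^2,\qquad\int|t-a|^2d\nu\ge v_i .
\]
Indices with $\cK_\kappa=\emptyset$ are discarded. These sets have two properties.
\begin{enumerate}
\item[(K1)] Every $\theta_i$-pure $\nu$ with $\var(\nu)\ge v_i$ and $\KL(\nu,\pi_u)\le C_2k$ belongs to $\cK_\kappa$ for some $\kappa=(u,i,a,\theta)$. It suffices to take a ball containing $m(\nu)$.
\item[(K2)] Every $\nu\in\cK_\kappa$ is $\sqrt2\,\bar\theta_i$-pure and satisfies $|m(\nu)-a|\le\sqrt2\,\bar\theta_i$ and $\var(\nu)\ge v_i-2\bar\theta_i^2$.
\end{enumerate}

For $z\in\R^N$ and an $N\times d$ matrix $M$, define $V_\kappa\ge0$ by
\[
V_\kappa(z,M)^2=\min_{\nu\in\cK_\kappa}\Big(\int|z-M(t-a)|^2d\nu+2\KL(\nu,\pi_u)\Big).
\]
Taking $M$ standard Gaussian and $e_1$ the first basis vector of $\R^N$, set
\[
g_\kappa(x)=\frac12\E\,V_\kappa(xe_1,M)^2,\qquad\psi_\kappa(y)=\sup_{x\ge0}\Big(g_\kappa(x)-\frac{(x-y)^2}2\Big)\quad\text{for }0\le y\le\theta\sqrt{2d},
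\]
and $\psi_\kappa(y)=+\infty$ for larger $y$. Each $\psi_\kappa$ is non-negative and lower semicontinuous. Our regularization function is
\begin{equation}\label{eq:Psi}
\Psi(t)=\min_{\kappa=(u,i,a,\theta)}\Big(\psi_\kappa\big(\sqrt d\,|t-a|\big)-\log\pi(B_u)-b_ik\Big).
\end{equation}
It does not depend on the data. To analyze it, define $W_\kappa\ge0$ by
\[
W_\kappa(z,M)^2=\min_{|h|\le\sqrt2\theta}\Big(|z-Mh|^2+2\psi_\kappa\big(\sqrt d\,|h|\big)\Big).
\]
By the triangle inequality and the second constraint in $\cK_\kappa$, both $V_\kappa$ and $W_\kappa$ are $\sqrt2\theta$-Lipschitz functions of $M$ for the Hilbert--Schmidt norm.

\begin{Lemma}\label{lem:envelope}
For all $x,y\ge0$ we have $\frac12(x-y)_+^2+\psi_\kappa(y)\ge g_\kappa(x)-32R^2$. For every $x\ge0$ there is $y_x\in[0,\theta\sqrt{2d}]$ such that $\frac12(x-y_x)^2+\psi_\kappa(y_x)=g_\kappa(x)$.
\end{Lemma}

\begin{proof}
Let $G$ be the first row of $M$. For $y\le x$, the first claim follows from the definition of $\psi_\kappa$. For $y>x$, let $\lambda=x/y$, and let $M'$ be the matrix $M$ with first row replaced by $\lambda G+\sqrt{1-\lambda^2}G'$, where $G'$ is an independent copy of $G$. Test $V_\kappa(xe_1,M')$ with a measure $\nu$ that is optimal for $V_\kappa(ye_1,M)$. On average over $G'$, the first row contributes
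\[
\lambda^2\int\big(y-\inr{G,t-a}\big)^2d\nu+(1-\lambda^2)\int|t-a|^2d\nu .
\]
Since $|t-a|\le8R$, we obtain $g_\kappa(x)\le g_\kappa(y)+32R^2\le\psi_\kappa(y)+32R^2$.

Next, $x\mapsto\frac12x^2-\frac12V_\kappa(xe_1,M)^2$ is a maximum of affine functions with slopes $\inr{G,m(\nu)-a}$. Hence $x^2/2-g_\kappa(x)$ is convex and $\theta\sqrt{2d}$-Lipschitz on $\R$. It is even because $M$ and $-M$ have the same law. Let $y_x\ge0$ be one of its subgradients at $x$. The supremum defining $\psi_\kappa(y_x)$ is then attained at $x$.
\end{proof}

\subsubsection{Uniform comparison of the two criteria}

Write $\hat V_\kappa=V_\kappa(\bY-\bX a,\bX)$, $\hat W_\kappa=W_\kappa(\bY-\bX a,\bX)$ and $\omega_u=\omega(|u-t^*|+4R)$.

\begin{Proposition}\label{prop:compare}
For every $t^*\in T$, it is likely under $\bP_{t^*}$ that all indices $\kappa=(u,i,a,\theta)$ satisfy
\begin{equation}\label{eq:compare}
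\big|\hat W_\kappa^2-\hat V_\kappa^2\big|\le C\eta\big(\omega_u+r^2\hat V_\kappa^2\big).
\end{equation}
\end{Proposition}

\begin{proof}
Fix $\kappa$ and $s\ge\omega_u$. Each probabilistic bound below fails with probability at most $2e^{-s}$.

We first decouple the residual from the design. Put $w=t^*-a$ and $z=\bY-\bX a$. The matrix $\bX-zw^\top/(1+|w|^2)$ is uncorrelated with $z$, hence independent of it. If $z'$ is an independent copy of $z$, then
\[
M=\bX+\frac{(z'-z)w^\top}{1+|w|^2}
\]
is a standard Gaussian matrix independent of $z$. The squared Hilbert--Schmidt norm of $M-\bX$ is distributed as $2|w|^2(1+|w|^2)^{-1}\chi^2_N$. It is therefore at most $4\omega(|w|)+8s\le12s$. So replacing $\bX$ by $M$ changes $V_\kappa(z,\cdot)$ and $W_\kappa(z,\cdot)$ by at most $C\theta\sqrt s$.

Now condition on $z$. Put $x=|z|$, $\Gamma=\sqrt{2g_\kappa(x)}$ and $G=M^\top z/x$. By rotation invariance and Gaussian concentration,
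\[
|V_\kappa(z,M)-\Gamma|\le C\theta\sqrt s,\qquad\big||G|-\sqrt d\,\big|\le C\sqrt s .
\]
For $|h|\le\sqrt2\theta$ and $y=\sqrt d\,|h|$, we have $|z-Mh|\ge(x-\inr{G,h})_+\ge(x-y)_+-C\theta\sqrt s$. The first part of Lemma~\ref{lem:envelope} gives
\[
\big(W_\kappa(z,M)+C\theta\sqrt s\big)^2\ge\Gamma^2-64R^2 .
\]
For the opposite bound, take $h=y_xG/(\sqrt d\,|G|)$. The component of $z-Mh$ along $z$ has length at most $|x-y_x|+C\theta\sqrt s$. The projection of the columns of $M$ on $z^\perp$ is independent of $G$, so the other component has squared length at most $C\theta^2(N+s)$. The second part of Lemma~\ref{lem:envelope} gives
\[
W_\kappa(z,M)^2\le(\Gamma+C\theta\sqrt s)^2+C\theta^2(N+s).
\]
Combining these bounds, with probability at least $1-Ce^{-s}$,
\begin{equation}\label{eq:single}
\big|\hat W_\kappa^2-\hat V_\kappa^2\big|\le C\big(\theta\sqrt s\,\hat V_\kappa+\theta^2s+\theta^2N+R^2\big).
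\end{equation}

We choose $s=s_\kappa=\eta^2r^2k/\theta^2+C_3\omega_u$ with $C_3\ge1$. By the size of the covers,
\[
\sum_\kappa e^{-s_\kappa}\le(I+1)J\sum_{u\in\Lambda}e^{-C_3\omega_u}.
\]
If $C_3$ is large, the last sum is at most $e^{-ck}$, by \eqref{eq:fano} applied to dyadic shells around $t^*$. Thus it is likely that \eqref{eq:single} holds for all $\kappa$. Since $\theta\le\eta r$ and $k\le C\omega_u$, we have $\theta^2s_\kappa\le C\eta^2r^2\omega_u$ and $\theta^2N\le C\eta^2\omega_u$. Finally $R^2\le C_1^2K^2\le\eta\,\omega_u$ for $k$ large. This proves \eqref{eq:compare}.
\end{proof}

\subsubsection{Conclusion: the event $\Omega_0$}

For $t^*\in T$, let $\Omega_0$ be the event on which the conclusions of Lemma~\ref{lem:local} and Proposition~\ref{prop:compare} hold and, if $\cS$ holds, so do those of Proposition~\ref{prop:prior}. It is likely under $\bP_{t^*}$.

\subsection{Deterministic part of the argument}\label{sec:det}

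We work on $\Omega_0\cap\cS$. We prove \eqref{eq:main} for every \emph{near-minimizer}, that is, every $\hat t$ at which $\frac12|\bY-\bX t|^2+\Psi(t)$ is within $1$ of its minimum. The minimum is attained, since $\Psi$ is lower semicontinuous and infinite outside a compact set.

\subsubsection{The value of the criterion near each center}

Let $F_\kappa$ be the minimum of the criterion when only the index $\kappa$ is kept in \eqref{eq:Psi}, shifted by a quantity independent of $\kappa$:
\[
F_\kappa=\frac12\hat W_\kappa^2-\log\pi(B_u)-b_ik+\log\int e^{-|\bY-\bX t|^2/2}d\pi .
\]
Let $D_\kappa=\min_{\nu\in\cK_\kappa}D(\nu)$. By Bayes' formula,
\[
D_\kappa=\frac12\hat V_\kappa^2-\log\pi(B_u)+\log\int e^{-|\bY-\bX t|^2/2}d\pi .
\]
Apply \eqref{eq:dv} to a measure attaining $D_\kappa$, together with the first two bounds of \eqref{eq:tails}. This measure is supported in $B_u$ and has $\KL(\cdot,\pi_u)\le C_2k$, so
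\[
\omega_u\le C(k+D_\kappa),\qquad\hat V_\kappa^2\le C(N+D_\kappa).
\]
Inserting these in \eqref{eq:compare} gives $|F_\kappa-D_\kappa+b_ik|\le C_4\eta(k+D_\kappa)$. Given $\beta$, we choose $\eta$ so that $C_4\eta\le b_0/10$. Then, for all $\kappa$,
\begin{equation}\label{eq:sandwich}
\frac{D_\kappa}2-\frac{11}{10}\,b_ik\ \le\ F_\kappa\ \le\ 2D_\kappa-\frac9{10}\,b_ik .
\end{equation}

\subsubsection{Locating the near-minimizers}

Let $\hat t$ be a near-minimizer and let $\kappa=(u,i,a,\theta)$ attain the minimum in \eqref{eq:Psi} at $\hat t$. Then $|\hat t-a|\le\sqrt2\,\bar\theta_i$ and $F_\kappa\le F_{\kappa'}+1$ for every index $\kappa'$.

\emph{Step 1: $D_\kappa\le3b_ik$.} Since $\hat\pi(\tilde B)\ge1/2$, Lemma~\ref{lem:pure} gives a $\theta_0$-pure measure $\nu'$ on $\tilde B$ with $D(\nu')$ bounded independently of $k$. By Lemma~\ref{lem:local} and (K1), it belongs to $\cK_{\kappa'}$ for an index $\kappa'$ of level $0$. By \eqref{eq:sandwich}, $F_{\kappa'}\le-1$ for $k$ large. So $F_\kappa\le0$, and the claim follows from \eqref{eq:sandwich}.

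\emph{Step 2: $(A_i)$ fails.} Otherwise let $\nu'$ be the measure given by $(A_i)$. Since $\var(\nu')\le R^2<v_{I+1}$, we have $i<I$. If $\beta$ is small, then
\[
D(\nu')\le C\beta\,b_{i+1}k\le b_{i+1}k/5\le k .
\]
By Lemma~\ref{lem:local} and (K1), $\nu'\in\cK_{\kappa'}$ for an index $\kappa'$ of level $i+1$. Now \eqref{eq:sandwich} gives $F_{\kappa'}\le-b_{i+1}k/2$ and $F_\kappa\ge-\frac{11}{10}\beta^2b_{i+1}k$. For $k$ large this contradicts $F_\kappa\le F_{\kappa'}+1$.

\emph{Step 3: $\hat t$ is close to $P_Ht^*$.} By Step 2, $(B_i)$ holds for some affine space $H$. Let $\nu\in\cK_\kappa$ attain $D_\kappa$, so that $D(\nu)\le3\beta\beta_ik$. By \eqref{eq:dv}, the set in $(B_i)$ has $\nu$-measure at least $1-C\beta$. In particular, for $\beta$ small, $B_u$ meets $\tilde B$. The support of $\nu$ is then within $9R$ of $\tilde t\in H$ and within $10R$ of $t^*$. If $\beta$ is small enough in terms of $\eps$ and $K$, it follows that
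\begin{align*}
\int\dist(t,H)^2d\nu&\le v_{i+2}+81R^2C\beta\le v_{i+3},\\
|P_Hm(\nu)-P_Ht^*|&\le2\alpha r+10RC\beta\le3\alpha r .
\end{align*}
This is the last requirement on $\beta$. By (K2), the directions of $H$ carry at most $2L_i\bar\theta_i^2$ of the variance of $\nu$. Therefore
\[
\int\dist(t,H)^2d\nu\ge\dist(m(\nu),H)^2+v_i-2(L_i+1)\bar\theta_i^2\ge\dist(m(\nu),H)^2+v_i-\alpha r^2 ,
\]
and so $\dist(m(\nu),H)\le2\sqrt\alpha\,r$. Moreover $|\hat t-m(\nu)|\le2\sqrt2\,\bar\theta_i\le2\sqrt\alpha\,r$. Adding the three bounds,
\[
|\hat t-P_Ht^*|\le7\sqrt\alpha\,r=\eps r .
\]
As $\tilde t\in H$, we have $|P_Ht^*-t^*|\le|\tilde t-t^*|$, which proves \eqref{eq:main}. The centers $a$ lie in $\conv T$, so $\Psi$ is infinite at distance more than $\eps r$ from $\conv T$. This completes the proof for finite $T$.

\subsubsection{Conclusion of the proof: arbitrary sets}\label{sec:conclusion}

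Let $(t_j)$ be a dense sequence in $T$. Apply the finite case to $\{t_1,\dots,t_m\}$ with parameters $(2r,\eps/2,2K)$, and call $\Psi_m$ the resulting function. Put $p=e^{-c_0k}$, which we may assume to be at most $1/4$. For $j\le m$, there is an event $\Omega_{j,m}$ of $\bP_{t_j}$-probability at least $1-p$ on which, if $|\tilde t-t_j|\le2r$, all near-minimizers for $\Psi_m$ are within $|\tilde t-t_j|+\eps r$ of $t_j$.

Let $\lambda_{j,m}=\min_{B(t_j,3r)}\Psi_m$. With $\bP_{t_j}$-probability at least $1/4$, a minimizer lies in $B(t_j,3r)$. In that case, for $l\le m$,
\[
\lambda_{j,m}\le\lambda_{l,m}+\frac12\sup_{t\in B(t_l,3r)}|\bY-\bX t|^2 .
\]
The law of the supremum does not depend on $m$. Hence, after adding a constant to $\Psi_m$ so that $\lambda_{1,m}=0$, each sequence $(\lambda_{j,m})_{m\ge j}$ is bounded.

Every sequence of functions on $\R^d$ has an epi-convergent subsequence \cite[Chapter~7]{RW}. We may thus assume that there is a lower semicontinuous $\Psi:\R^d\to[-\infty,+\infty]$ with two properties: $\liminf\Psi_m(x_m)\ge\Psi(x)$ whenever $x_m\to x$, and every $x$ is the limit of a sequence with $\Psi_m(x_m)\to\Psi(x)$. In particular $\Psi(x)=+\infty$ when $\dist(x,\conv T)>\eps r$.

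Fix $j$. The event $\Omega_j=\limsup_m\Omega_{j,m}$ has $\bP_{t_j}$-probability at least $1-p$. Take a sample in $\Omega_j$ with $|\tilde t-t_j|\le2r$. Along a subsequence, $\Omega_{j,m}$ holds and minimizers for $\Psi_m$ converge in $B(t_j,3r)$. By the two properties above, their limit is a minimizer for $\Psi$ and the minimal values converge. The limiting value is finite because $(\lambda_{j,m})_m$ is bounded; in particular $\Psi>-\infty$ everywhere. By the second property, every minimizer for $\Psi$ is a limit of near-minimizers along this subsequence. It is therefore within $|\tilde t-t_j|+\eps r$ of $t_j$.

Finally, let $t^*\in T$ and $t_{j_l}\to t^*$. Since $\bP_{t_{j_l}}\to\bP_{t^*}$ in total variation, the event $\limsup_l\Omega_{j_l}$ has $\bP_{t^*}$-probability at least $1-p$. On this event, if $|\tilde t-t^*|\le r$, letting $l\to\infty$ along a subsequence gives \eqref{eq:main}. \qed

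\section{Technical material and proofs of the corollaries}\label{sec:tech}

\subsection{Pure measures}

The first lemma is an elementary version of the principle that conditioning on little information removes correlations (see \cite{Eld}).

\begin{Lemma}\label{lem:pure}
For all $\theta,R>0$ there is $p>0$, depending only on $\theta/R$, with the following property. For every random vector with values in a ball of radius $R$, there is an event of probability at least $p$ given which its law is $\theta$-pure.
\end{Lemma}

\begin{proof}
Center the ball at $0$, and let $\gamma=\theta^2/(8R)$ and $q=\gamma/(2R)$. Suppose that the vector $t$, of mean $m$, is not $\theta$-pure. Then $Z=\inr{t-m,e}$ satisfies $\E Z^2>\theta^2$ for some unit vector $e$. Since $|Z|\le2R$, we get $\E Z_+=\E Z_-\ge2\gamma$. So $\{Z\ge\gamma\}$ and its complement both have probability at least $q$. The conditional mean $m'$ given this partition satisfies
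\[
\E|m'|^2=|m|^2+\E|m'-m|^2\ge|m|^2+q\gamma^2 .
\]
Condition on a part with $|m'|^2\ge|m|^2+q\gamma^2$, and repeat. The process stops after at most $R^2/(q\gamma^2)$ steps, so $p=q^{R^2/(q\gamma^2)}$ is suitable (for $\theta\ge R$, take $p=1$).
\end{proof}

\begin{Lemma}\label{lem:dichotomy}
For all $\alpha\in(0,1)$, $\theta>0$ and $R\ge r>0$ there is an integer $L$, depending only on $\alpha$, $\theta/r$ and $R/r$, with the following property. Let $\mu$ be a finitely supported probability measure, $B=B(z,R)$ and $v,x\ge0$. Then at least one of the following exists:
\begin{enumerate}
\item a $\theta$-pure measure $\nu$ on $B$ with $\var(\nu)\ge v$ and $\KL(\nu,\mu)\le x+L$;
\item an affine space $H\ni z$ of dimension at most $L$ with $\mu(\{t\in B:\dist(t,H)^2>v+\alpha r^2\})\le e^{-x}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\lambda=\alpha r^2/(4R^2)$ and $\theta'=\min(\theta/2,\,r\sqrt{\alpha\lambda/2})$. Let $p$ be given by Lemma~\ref{lem:pure} for $\theta'$, and put $L=\lceil1/(\lambda p)\rceil$.

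Start from $H_0=\{z\}$. At step $l=1,\dots,L$, stop if $H_{l-1}$ satisfies the second statement. Otherwise the set $\{t\in B:\dist(t,H_{l-1})^2>v+\alpha r^2\}$ has mass larger than $e^{-x}$. By Lemma~\ref{lem:pure}, it has a subset of mass at least $pe^{-x}$ on which the conditional law $\nu_l$ of $\mu$ is $\theta'$-pure. Let $H_l$ be the affine span of $H_{l-1}$ and $m(\nu_l)$.

Assume that all $L$ steps are completed. The first one shows that $v+\alpha r^2\le R^2$. Apply Lemma~\ref{lem:pure} to $m(\nu_l)$, with $l$ uniform on $\{1,\dots,L\}$. We obtain a set $\mathcal J$ of at least $pL$ indices such that the empirical measure of $(m(\nu_l))_{l\in\mathcal J}$ is $\theta'$-pure. Let $\nu$ be the average of $(\nu_l)_{l\in\mathcal J}$. Its covariance has norm at most $2\theta'^2\le\theta^2$. By convexity, $\KL(\nu,\mu)\le x+\log(1/p)\le x+L$.

Let $\bar m$ be the average of $m(\nu_l)$ over the first $\lceil\lambda\#\mathcal J\rceil\le2\lambda\#\mathcal J$ indices of $\mathcal J$. By purity and the Cauchy--Schwarz inequality, $|\bar m-m(\nu)|^2\le\theta'^2/\lambda$. For each remaining $l\in\mathcal J$ we have $\bar m\in H_{l-1}$, so $|t-\bar m|^2>v+\alpha r^2$ on the support of $\nu_l$. Hence
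\[
\var(\nu)=\int|t-\bar m|^2d\nu-|\bar m-m(\nu)|^2\ge(1-2\lambda)(v+\alpha r^2)-\frac{\theta'^2}\lambda\ge v.\qedhere
\]
\end{proof}

Each choice in this proof is among finitely many subsets. The outcome can therefore be made a measurable function of $(\mu,z)$, as is needed in Proposition~\ref{prop:shape}.

\subsection{Covering by balls of several radii}

Let $\cM\subset\R^d$ have Gaussian mean width $\E\sup_{m\in\cM}\inr{G,m}\le w$. Sudakov's inequality covers $\cM$ by $\exp(O(w^2/\theta^2))$ balls of radius $\theta$. In Proposition~\ref{prop:compare} we needed an arbitrarily small constant in this exponent, which becomes possible when several radii are allowed.

\begin{Lemma}\label{lem:cover}
There is an absolute constant $C_0$ such that the following holds. Let $0<\bar\theta\le\zeta$ and let $J>C_0w/\zeta$ be an integer. Then $\cM$ is covered by balls centered in $\cM$, with radii in $\{2^{-j}\bar\theta:0\le j<J\}$, of which at most $\exp(\zeta^2/\theta^2)$ have radius $\theta$.
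\end{Lemma}

\begin{proof}
By the majorizing measure theorem \cite{Tal}, there are an absolute constant $C_0$ and sets $A_s\subset\cM$ with $\#A_s\le2^{2^s}$ such that
\[
\sum_{s\ge0}2^{s/2}\dist(m,A_s)\le C_0w/\sqrt2\qquad\text{for all }m\in\cM .
\]
For each of the $J$ radii $\theta$, take the balls centered in $A_s$ with $s=\lfloor\log_2(\zeta^2/\theta^2)\rfloor$. These values of $s$ are distinct. If $m$ were not covered, each of them would contribute at least $\zeta/\sqrt2$ to the sum, which contradicts the choice of $J$.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:minimax} and~\ref{cor:bayes}}

\begin{proof}[Proof of Corollary~\ref{cor:minimax}]
Take $\sigma=1$. For the first claim, let $r^2=(1+\eps/4)\cR$ and let $\tilde t$ satisfy $\bP_{t^*}[|\tilde t-t^*|\le r]\ge1-\delta$ on $T$. Apply Theorem~\ref{theo:main} with $\eps/4$ and $2K$, and use $(1+\eps/4)^3\le1+\eps$.

For the second claim, let $\eps'=\eps/10$ and, for $1\le j\le\lceil1/\eps'\rceil$,
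\[
T_j=\{t\in T:\cR_n(\|t\|B_{\|\cdot\|},\delta)\le j\eps'\cR\}.
\]
Each $T_j$ is an increasing union of closed balls of the norm, and $t\mapsto\bP_t$ is uniformly continuous in total variation. Hence there is a statistic $\tilde t_j$ of the first $n$ observations whose squared error is at most $(j+1)\eps'\cR$ with probability at least $1-\delta-\eps'$, for every $t^*\in T_j$.

Let $\tilde t$ be the $\tilde t_j$ with the smallest residual sum of squares on the next $\lfloor\eps N/2\rfloor$ observations. Consider two candidates at distances $x$ and $y$ from $t^*$, with $x^2\le2\cR$ and $y^2\ge x^2+\eps'\cR$. On one observation, the difference of their squared residuals has mean $y^2-x^2\ge\eps'y^2/3$ and variance at most $Cy^2(1+y^2)$. By Chebyshev's inequality, the farther one is preferred with probability at most $C/k_1$. So if $k_1$ is large, with probability at least $1-\delta-2\eps'\ge1/2$,
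\[
|\tilde t-t^*|^2\le\cR_n(\|t^*\|B_{\|\cdot\|},\delta)+3\eps'\cR\le2\cR .
\]
Apply Theorem~\ref{theo:main} with $\eps'$, $2K$ and $r^2=2\cR$. Squaring \eqref{eq:main} adds at most $6\eps'\cR$ to this bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bayes}]
Projecting $\tilde t$ on the closure of $\conv T$ does not increase its error, and makes it at most $r=K\sigma$. Apply Theorem~\ref{theo:main} with $\eps'=\eps/(6K^2)$. The function $\Psi$ is infinite outside a compact set, so a minimizer always exists, and $|\hat t_\Psi-t^*|\le2r$. Therefore
\[
\E_{t^*}|\hat t_\Psi-t^*|^2\le\E_{t^*}|\tilde t-t^*|^2+3\eps'r^2+4r^2e^{-c_0K^2N},
\]
and the last two terms add up to at most $\eps\sigma^2$ for $N$ large.
\end{proof}

\end{document}
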